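\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CW}{C_{\mathsf{W}}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\DSBS}{\mathrm{DSBS}}
\newcommand{\pin}{\pi^{\otimes n}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\allowdisplaybreaks

\begin{document}
\title{R\'enyi Common Information for Doubly Symmetric Binary Sources: The Phase Transition and the Optimal Divergence at Every Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the R\'enyi common information of every negative order for every doubly symmetric binary source (DSBS), and we locate its phase transition. Each order in $[-\infty,0)$ has a critical crossover probability, the unique root of an explicit equation. At and above it the R\'enyi common information equals Wyner's common information, and below it the former is strictly larger. This proves a conjecture of Yu in a sharp form. We also find the least normalized R\'enyi divergence at every rate and every nonzero order, for all finite sources, and evaluate it for the DSBS. For negative orders it vanishes at the threshold rate with exponent $2$, $3/2$ or $1$, according to the phase. Finally, we give a closed form for the exact R\'enyi common information of the DSBS on an interval of orders that contains $[1,\infty]$ and extends below $1$. The proofs rest on a coupling inequality for binary variables and a monotonicity property of the curvature of relaxed Wyner's common information.
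\end{abstract}

\section{Introduction}

Two terminals share a random message, do not communicate, and wish to produce sequences whose joint law is close to a product distribution $\pin$. Wyner \cite{Wyner} found the least message rate when closeness is measured by the normalized relative entropy. Yu and Tan \cite{YT18,YTcorr} used the R\'enyi divergence of order $\alpha$ instead and called the resulting rate the R\'enyi common information. For $\alpha\in(0,1]$ it equals Wyner's common information. For $\alpha=\infty$ it equals the exact common information of Kumar, Li, and El Gamal \cite{KLE}, as shown in \cite{YTexact}, where it was also computed for the doubly symmetric binary source (DSBS). Recently Yu \cite{Yu26} obtained a single-letter formula at order $\infty$ for all finite sources.

For the DSBS, the most complete result is \cite[Theorem 2]{Yu24}. It gives the R\'enyi common information for all $\alpha\in[0,\infty]$. For $\alpha<0$, it shows equality with Wyner's common information when the crossover probability $\epsilon$ satisfies a certain inequality (Condition 1 there), which was checked numerically for $\epsilon$ above approximately $0.0551$. The value for smaller $\epsilon$ was left open, and \cite[Conjecture 1]{Yu24} asserts that it exceeds Wyner's common information when $|\alpha|$ is large and $\epsilon$ is small. These results concern the rate at which the divergence vanishes. They do not give the size of the divergence at lower rates, which has been studied for point-to-point resolvability \cite{YT19,Yu25}. A related problem, listed as open in \cite[Section 11.1.2]{YTbook}, is the exact R\'enyi common information of the DSBS.

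\subsection{Our Contributions}

We remove Condition 1 and determine the R\'enyi common information for all $\epsilon$ and all $\alpha\in[-\infty,0)$ (Theorem \ref{thm:phase}). It equals Wyner's common information $\CW$ if and only if
\[
\CW^2-\epsilon(1-\epsilon)\log^2\frac{1-\epsilon}{\epsilon}\le\frac{\epsilon}{|\alpha|}\log^2\frac{1-a}{a},\qquad a=\frac{1-\sqrt{1-2\epsilon}}{2}.
\]
Thus a transition occurs at every negative order, and not only for large $|\alpha|$.

We also determine the optimal normalized divergence at every rate and every nonzero order, first for all finite sources (Theorem \ref{thm:general}) and then explicitly for the DSBS (Theorem \ref{thm:dsbs}). Both parts of \cite[Theorem 2]{Yu24} locate the rate at which this function reaches zero.

Lastly, we compute the exact R\'enyi common information of the DSBS for all orders $\beta\ge\beta_1(\epsilon)$, where $\beta_1(\epsilon)<1$ (Theorem \ref{thm:exact}). Its value at $\beta=1$ is the R\'enyi common information of order $\infty$.

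\subsection{Notations}

Alphabets are finite and logarithms are natural. We write $\bar a=1-a$ and $[x]^+=\max\{x,0\}$. For $a,b\in[0,1]$, the symbols $H(a)$, $D(a\|b)$ and $D_\alpha(a\|b)$ refer to Bernoulli distributions. The R\'enyi divergence is $D_\alpha(P\|\pi)=\frac1{\alpha-1}\log\sum P^\alpha\pi^{1-\alpha}$, extended by continuity; it is nonpositive for $\alpha<0$. Put $\alpha'=\alpha/(\alpha-1)$, with $\alpha'=1$ for $\alpha=\pm\infty$. We use the standard variational formula (see \cite{EH})
\begin{equation}\label{eq:var}
|D_\alpha(P\|\pi)|=\begin{cases}
\max_{Q\ll P}\{D(Q\|\pi)-\alpha'D(Q\|P)\}, & \alpha\in(1,\infty],\\
\min_{Q}\{D(Q\|\pi)-\alpha'D(Q\|P)\}, & \alpha\in(0,1),\\
\max_{Q\ll\pi}\{\alpha'D(Q\|P)-D(Q\|\pi)\}, & \alpha\in[-\infty,0).
\end{cases}
\end{equation}

A distribution $P_{WXY}$ is \emph{Markov} if it equals $P_WP_{X|W}P_{Y|W}$. Its set of conditional couplings is
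\[
\mathcal C(P)=\{Q_{WXY}:Q_{WX}=P_{WX},\ Q_{WY}=P_{WY}\}.
\]
The inverse of relaxed Wyner's common information \cite{SG} is
\[
t(Q_{XY},R)=\min_{Q_{W|XY}:\,I_Q(XY;W)\le R}I_Q(X;Y|W).
\]
It is convex and nonincreasing in $R$, and one may take $|\mathcal W|\le|\mathcal X||\mathcal Y|+1$. The relations $\doteq,\dle,\dge$ hold up to factors polynomial in $n$, uniformly over types.

\subsection{Problem Formulation}

A synthesis code of rate $R$ is a distribution $P_MP_{X^n|M}P_{Y^n|M}$ in which $M$ is uniform on at most $e^{nR}$ values. For a target $\pi=\pi_{XY}$, let $\sD_{\alpha,n}(R)$ be the infimum of $|D_\alpha(P_{X^nY^n}\|\pin)|$ over these codes. The unnormalized and normalized R\'enyi common informations are
\[
T_\alpha=\inf\{R:\sD_{\alpha,n}(R)\to0\},\qquad
\widetilde T_\alpha=\inf\{R:\tfrac1n\sD_{\alpha,n}(R)\to0\}.
\]
For exact synthesis, let $G_\beta(\pin)$ be the infimum of the R\'enyi entropy $H_\beta(M)$ over all $P_MP_{X^n|M}P_{Y^n|M}$ with $P_{X^nY^n}=\pin$; here $M$ need not be uniform. The exact R\'enyi common information of order $\beta$ is $\lim_n\frac1nG_\beta(\pin)$ \cite{YTexact}.

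\section{Main Results}

Define
\[
F_\alpha(Q_{WXY})=D(Q_{XY}\|\pi)+[I_Q(XY;W)-R]^+-\alpha'I_Q(X;Y|W),
\]
where the last term is omitted for $\alpha=1$. With $W$ ranging over finite alphabets, set
\begin{equation}\label{eq:Delta}
\Delta_\alpha(R)=\begin{cases}
\inf_{P\text{ Markov}}\max_{Q\in\mathcal C(P)}F_\alpha(Q), & \alpha\in(1,\infty],\\
\inf_{Q\text{ Markov}}F_1(Q), & \alpha=1,\\
\inf_{Q}F_\alpha(Q), & \alpha\in(0,1),\\
\sup_{Q_{XY}}\{\alpha't(Q_{XY},R)-D(Q_{XY}\|\pi)\}, & \alpha\in[-\infty,0).
\end{cases}
\end{equation}

\begin{thm}[Optimal R\'enyi Divergence]\label{thm:general}
For every finite source $\pi$, every $R>0$ and every $\alpha\in[-\infty,\infty]\setminus\{0\}$, we have $\sD_{\alpha,n}(R)\ge n\Delta_\alpha(R)$ for all $n$, and $\frac1n\sD_{\alpha,n}(R)\to\Delta_\alpha(R)$.
\end{thm}

We now turn to $\DSBS(r)$, the law of two uniform bits that differ with probability $r$. For $0\le r/2\le p\le1/2$, let $Q^{p,r}$ be the law of $(W,W\oplus U,W\oplus V)$. Here $W$ is a uniform bit independent of $(U,V)$, both $U$ and $V$ are $\mathrm{Bern}(p)$, and $\Pr\{U\ne V\}=r$. With $h=H(1-p-\frac r2,\frac r2,\frac r2,p-\frac r2)$, the values of $I(XY;W)$ and $I(X;Y|W)$ under $Q^{p,r}$ are
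\[
\sI(p,r)=\log2+H(r)-h,\qquad \sJ(p,r)=2H(p)-h.
\]
For $r\le1/2$, put $a_r=(1-\sqrt{1-2r})/2$. Wyner's common information of $\DSBS(r)$ is $\CW(r)=\sI(a_r,r)=\log2+H(r)-2H(a_r)$ \cite{Wyner}. Write $t_R(r)=t(\DSBS(r),R)$.

We use two results of Yu. The first is his formula for relaxed Wyner's common information, stated for the inverse function.

\begin{prop}[{\cite[Proposition 1]{Yu24}, based on \cite{YuGW}}]\label{prop:relaxed}
For $r\in[0,1/2]$ and $R\ge0$, we have $t_R(r)=\sJ(p,r)$, where $p\in[a_r,1/2]$ solves $\sI(p,r)=\min\{R,\CW(r)\}$.
\end{prop}

\begin{prop}[{\cite[Theorem 1]{Yu24}}]\label{prop:ub}
For $\alpha\in[-\infty,0)$ and any finite source,
\[
T_\alpha\le\sup_{Q_{XY}}\ \min_{Q_{W|XY}:\,\alpha'I_Q(X;Y|W)\le D(Q_{XY}\|\pi)}I_Q(XY;W).
\]
\end{prop}

In the next three theorems, $\pi=\DSBS(\epsilon)$ with $0<\epsilon<1/2$. We abbreviate
\[
a=a_\epsilon,\qquad b=a^2/\bar\epsilon,\qquad L=\log(\bar\epsilon/\epsilon),\qquad \gamma=\log(2\bar a^2/\bar\epsilon),
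\]
and $f_\alpha(p,r)=F_\alpha(Q^{p,r})=D(r\|\epsilon)+[\sI(p,r)-R]^+-\alpha'\sJ(p,r)$.

\begin{thm}[Optimal R\'enyi Divergence for DSBS]\label{thm:dsbs}
For every $R>0$,
\begin{equation}\label{eq:dsbs}
\Delta_\alpha(R)=\begin{cases}
\min_{a\le p\le1/2}\max_{0\le r\le2p}f_\alpha(p,r), & \alpha\in(1,\infty],\\
\min_{0\le p\le1/2}f_1(p,2p\bar p), & \alpha=1,\\
\min_{0\le p\le1/2}\min_{0\le r\le2p}f_\alpha(p,r), & \alpha\in(0,1),\\
\max_{0\le r\le\epsilon}\{\alpha't_R(r)-D(r\|\epsilon)\}, & \alpha\in[-\infty,0).
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:infty}
\Delta_\infty(R)=\begin{cases}
\log(2\bar\epsilon)-R, & R\le(1-2\epsilon)\gamma,\\
2D\big(\frac{1-R/\gamma}{2}\big\|a\big), & (1-2\epsilon)\gamma\le R\le(1-2a)\gamma,\\
0, & R\ge(1-2a)\gamma.
\end{cases}
\end{equation}
\end{thm}

The phase transition is governed by the function
\begin{equation}\label{eq:K}
K(\epsilon)=\frac{\CW(\epsilon)^2-\epsilon\bar\epsilon\log^2(\bar\epsilon/\epsilon)}{\epsilon\log^2(\bar a/a)}.
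\end{equation}

\begin{thm}[Negative Orders for DSBS]\label{thm:phase}
Let $\alpha\in[-\infty,0)$, with the convention $1/\infty=0$.
\begin{enumerate}
\item For every $\epsilon\in(0,1/2)$,
\[
\widetilde T_\alpha=T_\alpha=\sup_{0\le r\le\epsilon}\min\{\sI(p,r):a_r\le p\le\tfrac12,\ \alpha'\sJ(p,r)\le D(r\|\epsilon)\}.
\]
\item The equation $K(\epsilon)=1/|\alpha|$ has exactly one root $\epsilon_\alpha$ in $(0,1/2)$, and
\[
T_\alpha=\CW(\epsilon)\ \text{ if }\epsilon\ge\epsilon_\alpha,\qquad T_\alpha>\CW(\epsilon)\ \text{ if }\epsilon<\epsilon_\alpha.
\]
The root $\epsilon_\alpha$ is strictly increasing in $|\alpha|$ and tends to $0$ as $\alpha\uparrow0$. Moreover, $\epsilon_{-\infty}<1/17$.
\item As $\delta\downarrow0$,
\[
\Delta_\alpha(T_\alpha-\delta)=\begin{cases}
\Theta(\delta^2), & \epsilon>\epsilon_\alpha,\\
\Theta(\delta^{3/2}), & \epsilon=\epsilon_\alpha,\\
\Theta(\delta), & \epsilon<\epsilon_\alpha.
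\end{cases}
\]
\end{enumerate}
\end{thm}

Statement 2 proves \cite[Conjecture 1]{Yu24}. The number $\epsilon_{-\infty}$ is the unique solution in $(0,1/2)$ of
\[
\CW(\epsilon)=\sqrt{\epsilon\bar\epsilon}\,\log(\bar\epsilon/\epsilon).
\]
Numerically $\epsilon_{-\infty}\approx0.0551$, in agreement with the value observed in \cite{Yu24}. For fixed $\epsilon<\epsilon_{-\infty}$, equality with Wyner's common information holds for exactly those negative orders with $\alpha\ge-1/K(\epsilon)$.

\begin{thm}[Exact R\'enyi Common Information for DSBS]\label{thm:exact}
Let
\[
E_\beta=\log(2\bar\epsilon)+2D_{1/\beta}(a\|\epsilon).
\]
Then $G_\beta(\pin)\ge nE_\beta$ for all $n$ and all $\beta\in[1/2,\infty]$. There is $\beta_1(\epsilon)<1$ such that $\frac1nG_\beta(\pin)\to E_\beta$ for all $\beta\in[\beta_1(\epsilon),\infty]$.
\end{thm}

The cases $\beta=1$ and $\beta=\infty$ were treated in \cite{YTexact,YTbook}. An admissible value of $\beta_1(\epsilon)$ is given in Section \ref{sec:exactub}.

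\section{Discussion}

The converse in Theorem \ref{thm:general} does not use the uniformity of $M$. Hence $\Delta_\alpha(R)$ also describes the best approximation of $\pin$ by probability matrices of nonnegative rank at most $e^{nR}$. The orders $\pm\infty$ correspond to the two one-sided entrywise approximations.

The transition has a simple mechanism. At a negative order, a code must give enough probability to atypical pairs. Pairs at relative distance $r<\epsilon$ are harder to cover than typical ones, and the allowed deficit is $D(r\|\epsilon)/\alpha'$. At rate $\CW(\epsilon)$, both the actual deficit $t_R(r)$ and the allowed one vanish to second order at $r=\epsilon$. The function $K$ compares their curvatures. The main point of the proof is that this local comparison decides the global one.

Three questions are not settled here. We do not determine the exponent at which the divergence decays above $T_\alpha$. We do not know the exact R\'enyi common information for $0<\beta<\beta_1(\epsilon)$; the formula $E_\beta$ is false at $\beta=0$, since $\pin$ has rank $2^n$ while $E_0=\gamma<\log2$. Finally, for general sources and $\alpha>1$ we give no cardinality bound for $W$ in \eqref{eq:Delta}.

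\section{Proof of Theorem \ref{thm:general}}

\subsection{Converse}

Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put $(X,Y)=(X_\tau,Y_\tau)$. Part 1 of the following lemma is standard. Part 2 is the opposite-order coupling of \cite{Yu26}, together with its entropy. Both are proved in Appendix \ref{app:letter}.

\begin{lem}\label{lem:letter}
\begin{enumerate}
\item Under any $Q_{MX^nY^n}$, the variable $W=(M,\tau,X^{\tau-1},Y^{\tau-1})$ satisfies $nH(XY|W)=H(X^nY^n|M)$ and $nI(X;Y|W)\le I(X^n;Y^n|M)$.
\item Let $P_{MX^nY^n}$ be Markov and $W=(M,\tau,X^{\tau-1},Y_{\tau+1}^n)$. Then $P_{WXY}$ is Markov, $nH(X|W)=H(X^n|M)$, and $nH(Y|W)=H(Y^n|M)$. Every $Q_{WXY}\in\mathcal C(P_{WXY})$ is the law of $(W,X,Y)$ under some $Q\in\mathcal C(P_{MX^nY^n})$ with $H_Q(X^nY^n|M)=nH_Q(XY|W)$, and hence with $I_Q(X^n;Y^n|M)=nI_Q(X;Y|W)$.
\end{enumerate}
\end{lem}

Let $P$ be a code of rate $R$. For any $Q_{MX^nY^n}$,
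\begin{equation}\label{eq:split}
D(Q_{MX^nY^n}\|P_{MX^nY^n})=D_M+D_X+D_Y+I_Q(X^n;Y^n|M),
\end{equation}
where $D_M=D(Q_M\|P_M)$, $D_X=D(Q_{X^n|M}\|P_{X^n|M}|Q_M)$, and $D_Y$ is defined likewise. For either choice of $W$ in Lemma \ref{lem:letter}, we have $H_Q(X^nY^n)\le n\min\{H_Q(XY),H_Q(XY|W)+R\}$. Therefore
\begin{equation}\label{eq:Dlower}
D(Q_{X^nY^n}\|\pin)\ge nD(Q_{XY}\|\pi)+n[I_Q(XY;W)-R]^+.
\end{equation}

For $\alpha>1$, take $Q$ from part 2 of the lemma. Data processing and \eqref{eq:split} give $D(Q_{X^nY^n}\|P_{X^nY^n})\le nI_Q(X;Y|W)$. By \eqref{eq:var} and \eqref{eq:Dlower}, $D_\alpha(P_{X^nY^n}\|\pin)\ge nF_\alpha(Q_{WXY})$ for every $Q_{WXY}\in\mathcal C(P_{WXY})$, as required.

For the other orders, extend a given $Q_{X^nY^n}\ll P_{X^nY^n}$ by the kernel $P_{M|X^nY^n}$. Then \eqref{eq:split} and part 1 of the lemma give
\begin{equation}\label{eq:Dlower2}
D(Q_{X^nY^n}\|P_{X^nY^n})\ge nI_Q(X;Y|W).
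\end{equation}
For $\alpha\in(0,1)$, apply \eqref{eq:Dlower} and \eqref{eq:Dlower2} to the minimizer in \eqref{eq:var}. For $\alpha=1$, apply them to $Q=P$. For $\alpha<0$, take $Q_{X^nY^n}=Q_{XY}^{\otimes n}$. Then $nI_Q(XY;W)=I_Q(X^nY^n;M)\le nR$, so $D(Q_{XY}^{\otimes n}\|P_{X^nY^n})\ge nt(Q_{XY},R)$. This also holds when the left side is infinite. Now use \eqref{eq:var}.

\subsection{Achievability}

We use type-class codes as in \cite{Yu24,Yu25}. Fix $n$-types $T_{WX}$ and $T_{WY}$ with a common marginal $T_W$. Draw $N\doteq e^{nR}$ independent uniform codewords of type $T_W$. Given a codeword, each terminal outputs a uniform element of its conditional type class. Let $Z=Z(x^n,y^n)$ count the codewords whose two classes contain $x^n$ and $y^n$. Then $Z$ is binomial, and
\begin{equation}\label{eq:Z}
P(x^n,y^n)\doteq Z\,e^{-n(R+H_T(X|W)+H_T(Y|W))},\qquad
\E Z\doteq\max_Qe^{n(R-I_Q(XY;W))}.
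\end{equation}
The maximum is over joint types $Q$ with marginals $T_{WX},T_{WY}$ such that $Q_{XY}$ is the type of $(x^n,y^n)$. If there is none, then $Z=0$. We have $\E 2^{Z}\le e^{\E Z}$ and $\E 2^{-Z}\le e^{-\E Z/2}$. So by Markov's inequality and a union bound, some codebook satisfies
\begin{equation}\label{eq:conc}
\tfrac12\E Z-cn\le Z\le2\E Z+cn\qquad\text{for all }(x^n,y^n),
\end{equation}
where $c$ depends only on the alphabets.

\emph{Case $\alpha>1$.} Fix a Markov $P^*_{WXY}$ for which the maximum in \eqref{eq:Delta} is finite. Take the marginals of types $T_{WXY}\to P^*$ with $T_{WXY}\ll P^*$. All couplings of these marginals then have $Q_{XY}\ll\pi$. Consider one type class of pairs $(x^n,y^n)$, and let $Q$ be its maximizer in \eqref{eq:Z}. By permutation symmetry, the probability of this class does not depend on the codebook, so it is $\doteq e^{-nI_Q(X;Y|W)}$. On this class, \eqref{eq:Z} and \eqref{eq:conc} give
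\[
\frac{P(x^n,y^n)}{\pin(x^n,y^n)}\dle\exp\big\{n\big(D(Q_{XY}\|\pi)+[I_Q(XY;W)-R]^+-I_Q(X;Y|W)\big)\big\}.
\]
Summing $P\cdot(P/\pin)^{\alpha-1}$ over the classes, or maximizing the ratio if $\alpha=\infty$, yields $D_\alpha\le n\max_QF_\alpha(Q)+O(\log n)$. Limit points of the maximizers lie in $\mathcal C(P^*)$, and the claim follows.

\emph{Case $\alpha=1$.} Use the same codes and $D_1\le D_\alpha$. As $\alpha\downarrow1$ we have $\alpha'\to\infty$, so the maximizers of $F_\alpha$ on $\mathcal C(P^*)$ converge to $P^*$, and the maximum converges to $F_1(P^*)$.

\emph{Case $\alpha\in(0,1)$.} Approximate a given distribution by joint types $Q$ with no larger support, and use their marginals. Size-biasing and Jensen's inequality give $\E Z^\alpha\ge\E Z\,(1+\E Z)^{\alpha-1}$. On the class of $Q_{XY}$, therefore,
\[
\E Z^\alpha\dge\exp\big\{n\alpha(R-I_Q(XY;W))-n(1-\alpha)[I_Q(XY;W)-R]^+\big\}.
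\]
Summing over this class gives $\E\sum P^\alpha(\pin)^{1-\alpha}\dge e^{-n(1-\alpha)F_\alpha(Q)}$, which suffices.

\emph{Case $\alpha<0$.} Fix $0<\eta<R/2$. For each type $T$ on $\mathcal X\times\mathcal Y$, round an optimal channel for $t(T,R-2\eta)$. For large $n$, this gives a joint type $Q$ with $Q_{XY}=T$, $I_Q(XY;W)\le R-\eta$ and $I_Q(X;Y|W)\le t(T,R-2\eta)+o(1)$, uniformly in $T$. Give each $T$ an equal share of the messages, and use on it the code built from $Q$. On the class of $T$ we have $\E Z\dge e^{n\eta}$, so \eqref{eq:conc} gives
\[
P(x^n,y^n)\dge e^{-n(H(T)+I_Q(X;Y|W))}.
\]
Summing $P^\alpha(\pin)^{1-\alpha}$ over types, or maximizing $\pin/P$ if $\alpha=-\infty$, gives $|D_\alpha|\le n\Delta_\alpha(R-2\eta)+o(n)$. The function $\Delta_\alpha$ is bounded and convex, hence continuous on $(0,\infty)$. Let $\eta\downarrow0$.

\section{Proof of Theorem \ref{thm:dsbs}}

\subsection{Orders in $(1,\infty]$}

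The following lemma plays the role of the entropy-splitting and convexity lemmas of \cite{Yu24}. Appendix \ref{app:far} proves it by a different argument.

\begin{lem}[Distant Couplings]\label{lem:far}
Let $P_{WXY}$ be Markov with $X,Y$ binary, and define $p\in[0,1/2]$ by $H(X|W)+H(Y|W)=2H(p)$. For every $r\in[0,2p]$ there is $Q\in\mathcal C(P)$ with $Q(X\ne Y)\ge r$ and $I_Q(X;Y|W)\le\sJ(p,r)$.
\end{lem}

For $P$ and $p$ as in the lemma and $Q\in\mathcal C(P)$, we have $F_\alpha=\max\{F^{(1)},F^{(2)}-R\}$, where
\begin{align*}
F^{(1)}&=D(Q_{XY}\|\pi)-\alpha'I_Q(X;Y|W),\\
F^{(2)}&=\log(2/\bar\epsilon)+L\,Q(X\ne Y)-2H(p)-(\alpha'-1)I_Q(X;Y|W).
\end{align*}
Let $A_\alpha(p)$ and $B_\alpha(p)$ be the maxima of $F^{(1)}(Q^{p,r})$ and $F^{(2)}(Q^{p,r})$ over $r\in[0,2p]$. Then $\max_rf_\alpha(p,r)=\max\{A_\alpha(p),B_\alpha(p)-R\}$.

For the upper bound, take $P=Q^{p,2p\bar p}$. Any $Q\in\mathcal C(P)$ has $Q_{XY}=\DSBS(r)$ for some $r\le2p$, and $I_Q(X;Y|W)\ge\sJ(p,r)$ by concavity of entropy. Since $\alpha'\ge1$, we get $F_\alpha(Q)\le f_\alpha(p,r)$.

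For the lower bound, take any Markov $P$. Lemma \ref{lem:far} gives $\max_QF^{(2)}\ge B_\alpha(p)$. Data processing gives
\begin{equation}\label{eq:dp}
\sJ(p,r)\ge D(r\|2p\bar p).
\end{equation}
Suppose that $p\ge a$. By \eqref{eq:dp}, $F^{(1)}(Q^{p,r})\le0$ for $r\le\epsilon$, while it is nonnegative at $r=2p\bar p\ge\epsilon$. So $A_\alpha(p)$ is attained at some $r\ge\epsilon$. For this $r$, the coupling of Lemma \ref{lem:far} has $D(Q_{XY}\|\pi)\ge D(r\|\epsilon)$. Hence $\max_QF^{(1)}\ge A_\alpha(p)$.

Suppose that $p<a$. Then $\max_QF^{(1)}\ge F^{(1)}(P)\ge0$, and $A_\alpha(a)=0$ by \eqref{eq:dp}. It remains to show $B_\alpha(p)\ge B_\alpha(a)$. In a pair $(U,V)$ attaining $B_\alpha(a)$, replace each $1$ by $0$ independently with probability $1-p/a$. The new marginals are $\mathrm{Bern}(p)$, the mutual information does not increase, and $\Pr\{U\ne V\}$ falls by at most $2(a-p)$. The claim follows because $H(a)-H(p)\ge(a-p)\log(\bar a/a)\ge(a-p)L$.

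\subsection{The Formula for Order $\infty$}

Computing $D(Q^{p,r}\|Q^{a,\epsilon})$ by the chain rule in two ways gives
\begin{equation}\label{eq:chain}
\sJ(p,r)+2D(p\|a)=D(r\|\epsilon)+\bar r\,D\Big(\frac{p-r/2}{\bar r}\Big\|b\Big).
\end{equation}
For $p\in[b,1/2]$, the last term vanishes at
\[
r=\rho(p):=\frac{2(p-b)}{1-2b},
\]
and $\rho(a)=\epsilon$. Hence $A_\infty(p)=2D(p\|a)$ on this interval. The maximum defining $B_\infty(p)$ is at $r=2p$, so
\begin{equation}\label{eq:B}
B_\infty(p)=\log\frac2{\bar\epsilon}+2pL-2H(p)=\log(2\bar\epsilon)+2D(p\|\epsilon)=2D(p\|a)+(1-2p)\gamma.
\end{equation}
Thus $A_\infty$ increases on $[a,1/2]$, $B_\infty$ is minimized at $\epsilon$, and $A_\infty$ crosses $B_\infty-R$ where $(1-2p)\gamma=R$. This proves \eqref{eq:infty}.

\subsection{Orders in $(0,1]$}

The upper bound follows by taking $Q=Q^{p,r}$. For the lower bound, start from any $Q$ and replace $(W,X,Y)$ by $((W,\xi),X\oplus\xi,Y\oplus\xi)$, where $\xi$ is an independent uniform bit. This preserves $I(X;Y|W)$ and $D(Q_{XY}\|\pi)+I(XY;W)$, and it does not increase $D(Q_{XY}\|\pi)$. So we may assume that $Q_{XY}=\DSBS(r)$. Flipping $Y$ if necessary, we may assume that $r\le1/2$. Proposition \ref{prop:relaxed} now provides $p$ with $\sI(p,r)\le I_Q(XY;W)$ and $\sJ(p,r)\le I_Q(X;Y|W)$. Since $\alpha'<0$ for $\alpha\in(0,1)$, we get $F_\alpha(Q)\ge f_\alpha(p,r)$. For $\alpha=1$, the condition $\sJ(p,r)=0$ forces $r=2p\bar p$.

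\subsection{Orders in $[-\infty,0)$}

We follow the reduction in \cite[Proposition 2]{Yu24}. Let $r=Q_{XY}(X\ne Y)$. If $r>1/2$, flipping $Y$ preserves $t(Q_{XY},R)$ and decreases $D(Q_{XY}\|\pi)$, so assume $r\le1/2$. Take $p$ from Proposition \ref{prop:relaxed} and put $Q_{WXY}=Q_{XY}Q^{p,r}_{W|XY}$. This channel commutes with flipping all three bits. Writing $d=D(Q_{XY}\|\DSBS(r))$, we therefore have
\begin{align*}
I_Q(XY;W)&\le D(Q_{W|XY}\|\mathrm{Bern}(\tfrac12)|Q_{XY})=\sI(p,r)\le R,\\
I_Q(X;Y|W)&\le D(Q_{WXY}\|Q^{p,2p\bar p})=d+t_R(r).
\end{align*}
Also $D(Q_{XY}\|\pi)=d+D(r\|\epsilon)$. As $\alpha'\le1$, the supremum in \eqref{eq:Delta} can be restricted to $Q_{XY}=\DSBS(r)$. Adding independent noise to $X$ shows that $t_R(r)$ is nonincreasing on $[0,1/2]$. So it can be further restricted to $r\le\epsilon$.

\section{Proof of Theorem \ref{thm:phase}}

\subsection{The Value of $T_\alpha$}

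If $\Delta_\alpha(R)=0$, then $\alpha't(Q_{XY},R)\le D(Q_{XY}\|\pi)$ for all $Q_{XY}$, so $T_\alpha\le R$ by Proposition \ref{prop:ub}. Together with Theorem \ref{thm:general} and $\widetilde T_\alpha\le T_\alpha$, this gives
\begin{equation}\label{eq:zero}
\widetilde T_\alpha=T_\alpha=\inf\{R>0:\Delta_\alpha(R)=0\}.
\end{equation}
Statement 1 follows from \eqref{eq:dsbs} and Proposition \ref{prop:relaxed}. Taking $r=\epsilon$ shows that $T_\alpha\ge\CW(\epsilon)$.

\subsection{The Curvature of $t_R$}\label{sec:curv}

Define
\[
\ell(\theta)=\log\cosh\theta,\qquad
\Phi(\theta)=\theta\tanh\theta-\ell(\theta)=\log2-H\Big(\frac{1-\tanh\theta}2\Big).
\]
Then $\Phi'=\theta/\cosh^2\theta$ and $(\ell/\theta)'=\Phi/\theta^2>0$. When no argument is shown, $\ell$ and $\Phi$ are evaluated at $\theta$.

The function $\CW(r)$ decreases strictly from $\log2$ to $0$. For $0<R<\log2$, define $r_R$ by $\CW(r_R)=R$. For $0\le r\le r_R$, take $p$ from Proposition \ref{prop:relaxed} and put $\tanh v=1-2p$ and $\tanh\theta=(1-2p)/\bar r$. Then
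\begin{equation}\label{eq:param}
\bar r\,\Phi(\theta)=R,\qquad \tanh v=\bar r\tanh\theta,\qquad t_R(r)=R+\log2-H(r)-2\Phi(v).
\end{equation}
The condition $p\ge a_r$ is equivalent to $\theta\le2v$. So $v\le\theta\le2v$, and $\theta=2v$ exactly when $r=r_R$. At that point,
\begin{equation}\label{eq:endpoint}
\theta=\log\frac{\bar a_r}{a_r},\qquad \cosh\theta=\frac{\bar r}r,\qquad \cosh^2v=\frac1{2r}.
\end{equation}
Differentiating \eqref{eq:param}, one-sidedly at $r=r_R$, gives
\begin{gather}
\partial_r\theta=\frac{\Phi\cosh^2\theta}{\bar r\theta},\quad
\partial_rv=-\frac{\ell\cosh^2v}{\theta},\quad
\partial_R\theta=\frac{\cosh^2\theta}{\bar r\theta},\quad
\partial_Rv=\frac{\cosh^2v}{\theta},\label{eq:der1}\\
\partial_rt_R=\log\frac r{\bar r}+\frac{2v\ell}{\theta},\qquad
\partial_Rt_R=1-\frac{2v}\theta.\label{eq:der2}
\end{gather}
In particular, $t_R$ and $\partial_rt_R$ vanish at $r_R$. Put $\kappa(r)=r\bar r\,\partial_r^2t_R(r)-1$ and $S(x)=\sinh(2x)/(2x)$. One more differentiation gives
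\begin{equation}\label{eq:kappa}
\kappa(r)=2r\Big[\frac{v\Phi^2\cosh^2\theta}{\theta^3}-\frac{\bar r\ell^2\cosh^2v}{\theta^2}\Big]
=2rv\cdot\frac{\ell^2}{\theta^2\tanh\theta}\cdot\big[S(\theta/2)\Psi(\theta)^2-S(v)\big],
\end{equation}
where $\Psi(\theta)=\Phi(\theta)\sqrt{\cosh\theta}/\ell(\theta)$. The next two lemmas are proved in Appendix \ref{app:curv}.

\begin{lem}\label{lem:Psi}
We have $\Psi(\theta)<1$ when $1<\cosh\theta\le16$. On the range $\cosh\theta\ge16$, the function $\Psi$ increases strictly to $\infty$.
\end{lem}

\begin{lem}[Monotonicity of Curvature]\label{lem:curv}
If $\kappa(r_1)\ge0$ for some $r_1\in(0,r_R]$, then $\kappa'>0$ on $[r_1,r_R]$.
\end{lem}

\subsection{The Critical Crossover Probability}

Take $R=\CW(\epsilon)$, so that $r_R=\epsilon$. By \eqref{eq:endpoint} and \eqref{eq:kappa},
\[
\kappa(\epsilon)=K(\epsilon)=\bar\epsilon\,\frac{\ell^2}{\theta^2}\big(\Psi(\theta)^2-1\big),\qquad\text{where }\cosh\theta=\bar\epsilon/\epsilon.
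\]
As $\epsilon$ decreases, $\theta$, $\bar\epsilon$ and $\ell/\theta$ increase. By Lemma \ref{lem:Psi}, $K$ has a single zero $\epsilon_{-\infty}$, which is less than $1/17$. It is negative to the right of this zero, and it decreases strictly from $\infty$ to $0$ on $(0,\epsilon_{-\infty}]$. This proves the assertions about $\epsilon_\alpha$. It also shows that $\epsilon<\epsilon_\alpha$ if and only if $K(\epsilon)>1/|\alpha|$.

Let $g(r)=\alpha't_R(r)-D(r\|\epsilon)$ on $[0,\epsilon]$. Then $g(\epsilon)=g'(\epsilon)=0$. Since $1/\alpha'=1+1/|\alpha|$,
\begin{equation}\label{eq:gpp}
r\bar r\,g''(r)=\alpha'\big(\kappa(r)-1/|\alpha|\big).
\end{equation}
If $K(\epsilon)>1/|\alpha|$, then $g>0$ just to the left of $\epsilon$, so $\Delta_\alpha(\CW(\epsilon))>0$. Continuity of $\Delta_\alpha$ and \eqref{eq:zero} give $T_\alpha>\CW(\epsilon)$.

If $K(\epsilon)\le1/|\alpha|$, consider $r\in(0,\epsilon)$. Either $\kappa(r)<0$, or $\kappa(r)<\kappa(\epsilon)$ by Lemma \ref{lem:curv}. In both cases $g''(r)<0$. Hence $g<0$ on $[0,\epsilon)$, so $\Delta_\alpha(\CW(\epsilon))=0$ and $T_\alpha=\CW(\epsilon)$. This proves Statement 2.

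\subsection{Behavior Near the Threshold}

Let $\epsilon<\epsilon_\alpha$. Convexity of $\Delta_\alpha$ gives $\Delta_\alpha(T_\alpha-\delta)=O(\delta)$. Fix $R_1\in(\CW(\epsilon),T_\alpha)$ and put $c=D(r_{R_1}\|\epsilon)>0$. For $R\in[R_1,T_\alpha)$ we have $\Delta_\alpha(R)>0$, so a maximizer $r$ in \eqref{eq:dsbs} satisfies $r<r_{R_1}$ and $\alpha't_R(r)>c$. Since $t_R(r)$ is convex in $R$ and vanishes at $R=\log2$, we have $t_{R-\delta}(r)\ge(1+\delta/\log2)\,t_R(r)$. So $\Delta_\alpha(R-\delta)\ge c\delta/\log2$. Let $R\uparrow T_\alpha$.

Now let $\epsilon\ge\epsilon_\alpha$, and write $C=\CW(\epsilon)$ and $x=\epsilon-r\ge0$. By \eqref{eq:gpp} and Lemma \ref{lem:curv}, $g(r)=-\Theta(x^\nu)$ as $x\downarrow0$, where $\nu=2$ if $\epsilon>\epsilon_\alpha$ and $\nu=3$ if $\epsilon=\epsilon_\alpha$. By \eqref{eq:der2},
\[
t_{C-\delta}(r)-t_C(r)=\int_{C-\delta}^C\Big(\frac{2v}\theta-1\Big)\,dR.
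\]
This is at most $\delta$, and $g<0$ on $[0,\epsilon)$. So the maximizing $x$ tends to $0$ with $\delta$. At $(R,r)=(C,\epsilon)$, the function $2v-\theta$ vanishes, and both its partial derivatives are negative by \eqref{eq:endpoint} and \eqref{eq:der1}. Hence the integral is $\Theta(\delta x+\delta^2)$ for small $x$ and $\delta$. Maximizing $-\Theta(x^\nu)+\Theta(\delta x+\delta^2)$ over $x\ge0$ gives $\Theta(\delta^{\nu/(\nu-1)})$. This proves Statement 3.

\section{Proof of Theorem \ref{thm:exact}}

The entropy $H_\beta(M)$ is continuous and nonincreasing in $\beta$, and $E_\beta$ is continuous. So it suffices to treat finite $\beta\ne1$. Let
\[
\psi_\beta(p)=B_\infty(p)+\frac2{\beta-1}D(p\|a),
\]
with $B_\infty$ given by \eqref{eq:B}. By \eqref{eq:var} at order $1/\beta$, the number $E_\beta$ is the minimum of $\psi_\beta$ if $\beta>1$ and its maximum if $\beta<1$. It is attained at the point $p_\beta$ given by
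\begin{equation}\label{eq:pbeta}
\beta\log\frac{\bar p_\beta}{p_\beta}=\log\frac{\bar a}a-(1-\beta)L.
\end{equation}
Thus $p_\beta\in(a,\epsilon)$ for $\beta>1$. Since $\bar b/b=(\bar a/a)^2$, we have $p_\beta\in(b,a)$ for $\beta\in[1/2,1)$.

\subsection{Lower Bound}

Let $P_{MX^nY^n}$ be Markov with $P_{X^nY^n}=\pin$, and let $Q\ll P$. Define $p\in[0,1/2]$ by $H_Q(X^n|M)+H_Q(Y^n|M)=2nH(p)$, and let $D_M,D_X,D_Y$ be as in \eqref{eq:split}. By Lemma \ref{lem:letter} (part 2) and Lemma \ref{lem:far}, for each $r\le2p$ there is a conditional coupling of $Q_{X^n|M}$ and $Q_{Y^n|M}$ with mean Hamming distance at least $nr$ and with $I(X^n;Y^n|M)\le n\sJ(p,r)$.

As in \cite{YTexact}, we average the logarithm of $P(m)P(x^n|m)P(y^n|m)\le\pin(x^n,y^n)$ under such a coupling. With $r=2p$, this gives
\begin{equation}\label{eq:height}
H(Q_M)+D_M+D_X+D_Y\ge nB_\infty(p).
\end{equation}
We also use the Gibbs inequality
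\begin{equation}\label{eq:gibbs}
(1-\beta)H_\beta(P_M)\ge(1-\beta)H(Q_M)-\beta D_M,
\end{equation}
which is an equality when $Q_M\propto P_M^\beta$.

\emph{Case $\beta>1$.} Take $Q=Q_MP_{X^n|M}P_{Y^n|M}$ with $Q_M\propto P_M^\beta$. Then $H_\beta(P_M)\ge nB_\infty(p)+D_M/(\beta-1)$. If $p\le a$, this is at least $nB_\infty(a)=n\psi_\beta(a)\ge nE_\beta$. If $p>a$, use the coupling for $r=\rho(p)>\epsilon$. By \eqref{eq:split} and data processing, $D_M+n\sJ(p,r)\ge nD(r\|\epsilon)$. So $D_M\ge2nD(p\|a)$ by \eqref{eq:chain}, and $H_\beta(P_M)\ge n\psi_\beta(p)\ge nE_\beta$.

\emph{Case $1/2\le\beta<1$.} Put $r=\rho(p_\beta)\in(0,\epsilon)$ and $Q=\DSBS(r)^{\otimes n}P_{M|X^nY^n}$, and write $nj=I_Q(X^n;Y^n|M)$. By \eqref{eq:split}, $D_M+D_X+D_Y=n(D(r\|\epsilon)-j)$. Hence \eqref{eq:height} and \eqref{eq:gibbs} give
\begin{equation}\label{eq:low}
\tfrac1n(1-\beta)H_\beta(P_M)\ge(1-\beta)B_\infty(p)+j-D(r\|\epsilon).
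\end{equation}
Part 1 of Lemma \ref{lem:letter} gives $j\ge t_{R'}(r)$, where
\[
R'=\tfrac1nI_Q(X^nY^n;M)=\log2+H(r)-2H(p)+j.
\]
At $R_*=\sI(p_\beta,r)$, the parameters of Section \ref{sec:curv} are $2v=\log(\bar p_\beta/p_\beta)$ and $\theta=\log(\bar a/a)<2v$. So $t_{R_*}(r)=\sJ(p_\beta,r)$. By convexity in $R$ and \eqref{eq:der2},
\[
j-\sJ(p_\beta,r)\ge(1-2v/\theta)(R'-R_*).
\]
Put $u=H(p)-H(p_\beta)$. Substituting $R'-R_*=j-\sJ(p_\beta,r)-2u$ yields
\[
j-\sJ(p_\beta,r)\ge(2v-\theta)\,u/v.
\]
Concavity of $H$ gives $p-p_\beta\ge u/(2v)$, so
\[
B_\infty(p)-B_\infty(p_\beta)\ge(L-2v)\,u/v.
\]
By \eqref{eq:pbeta}, $(2v-\theta)+(1-\beta)(L-2v)=0$. Therefore the right side of \eqref{eq:low} is at least
\[
(1-\beta)B_\infty(p_\beta)+\sJ(p_\beta,r)-D(r\|\epsilon),
\]
which equals $(1-\beta)E_\beta$ by \eqref{eq:chain}.

\subsection{Upper Bound}\label{sec:exactub}

Following \cite{KLE,YTexact}, we construct a mixture that lies below $\pin$ and then complete it. Any nonnegative remainder is the sum of its $2^n$ rows, each of which is a multiple of a product distribution.

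Let $\omega_k=\binom nka^k\bar a^{n-k}$. The law $\pin$ is obtained by drawing a uniform center $w^n$, drawing radii $(k,l)$ with probability $\omega_k\omega_l$, and drawing $x^n,y^n$ independently and uniformly from the Hamming spheres of these radii. Fix a set $\mathcal S$ of pairs with $k,l\le n/2$. For each $(k,l)\in\mathcal S$, draw
\[
N_{kl}=\lceil n^2e^{(n-k-l)\gamma}\rceil
\]
independent uniform centers, and give each resulting product distribution the weight $\omega_k\omega_l/N_{kl}$. Let $\hat P$ be the sum of all these components. Then $\E\hat P\le\pin$.

At a pair $(x^n,y^n)$ at distance $d$, a component vanishes unless $d\le k+l$. Its value is at most
\begin{equation}\label{eq:comp}
\frac{a^{k+l}\bar a^{2n-k-l}}{N_{kl}}\le n^{-2}e^{-L(k+l-d)}\,\pin(x^n,y^n).
\end{equation}
We use Bernstein's inequality in the following form. A sum of independent $[0,\sigma]$-valued variables with mean at most $1$ exceeds its mean by $\delta\le1$ with probability at most $e^{-\delta^2/(3\sigma)}$. Each failure probability below is at most $e^{-n^2/12}$, so a union bound over the $4^n$ pairs applies for large $n$.

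\emph{Case $\beta>1$.} Take $\mathcal S=\{(k,k)\}$ with $k=\lfloor np_\beta\rfloor$. By \eqref{eq:comp}, some realization has $\hat P/2\le\pin$. Complete $\hat P/2$ to an exact code. Keeping only the sampled components in $\sum_mP(m)^\beta$ gives
\[
H_\beta(M)\le\log N_{kk}+\frac\beta{\beta-1}\log\frac2{\omega_k^2}=n\psi_\beta(p_\beta)+o(n),
\]
where we used \eqref{eq:B}.

\emph{Case $\beta<1$.} Choose $r_1\in(\epsilon,2a)$. Since $b+\epsilon(\frac12-b)=a$, we can choose $\eta>0$ such that
\[
2(a-\eta)>r_1,\qquad a+\eta<b+r_1(\tfrac12-b).
\]
Let $\mathcal S$ consist of the pairs with $|k-na|\le n\eta$ and $|l-na|\le n\eta$. Put $c=L(2a-2\eta-r_1)/2$ and $\delta=e^{-cn}$.

If $d\le nr_1$, then each component is at most $n^{-2}\delta^2\pin$ by \eqref{eq:comp}. So $\hat P\le(1+\delta)\pin$ at this pair, except with probability $e^{-n^2/3}$.

If $d>nr_1$, then $\E\hat P/\pin$ is the conditional probability, given $(x^n,y^n)$, that the radii lie in $\mathcal S$. Conditionally, the first radius is a sum of independent bits with mean $(n-d)b+d/2\ge n(b+r_1(\frac12-b))$. So $\E\hat P\le\pin/2$ for large $n$, and $\hat P\le\pin$ at this pair except with probability $e^{-n^2/12}$.

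Thus some realization satisfies $(1-\delta)\hat P\le\pin$ everywhere. By Hoeffding's inequality, the remainder has mass at most $\delta+4e^{-2n\eta^2}\le5e^{-c'n}$, where $c'=\min\{c,2\eta^2\}$. Set
\[
\beta_1(\epsilon)=\max\Big\{\frac12,\ \frac{\log2}{\log2+c'}\Big\}<1.
\]
For $\beta\in[\beta_1(\epsilon),1)$, concavity shows that the rows of the remainder contribute at most $2^{n(1-\beta)}(5e^{-c'n})^\beta\le5$ to $\sum_mP(m)^\beta$. The sampled components contribute at most
\[
\sum_{(k,l)\in\mathcal S}N_{kl}^{1-\beta}(\omega_k\omega_l)^\beta
\dle\exp\Big\{n\max_p\big[(1-\beta)(1-2p)\gamma-2\beta D(p\|a)\big]\Big\}=e^{n(1-\beta)E_\beta}.
\]
Hence $H_\beta(M)\le nE_\beta+O(\log n)$.

\appendices

\section{Proof of Lemma \ref{lem:letter}}\label{app:letter}

In part 1, the identity is the chain rule. The inequality follows from it and from $nH(X|W)\le H(X^n|M)$ and $nH(Y|W)\le H(Y^n|M)$.

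In part 2, given $W=(m,i,x^{i-1},y_{i+1}^n)$, the variables $X$ and $Y$ are independent with laws $P(x_i|m,x^{i-1})$ and $P(y_i|m,y_{i+1}^n)$. The first assertions follow from the chain rule. Put $Q_M=P_M$ and
\[
Q(x^n,y^n|m)=\prod_{i=1}^nQ_{XY|W}(x_i,y_i|m,i,x^{i-1},y_{i+1}^n),
\]
using arbitrary couplings at values of $W$ of probability zero. Only the first factor involves $y_1$, and summing over $y_1$ turns it into $P(x_1|m)$. After that, only the second factor involves $y_2$, and so on. Summing over $y_1,\dots,y_n$ in this order gives $P(x^n|m)$. Likewise, summing over $x_n,\dots,x_1$ gives $P(y^n|m)$. Summing over $y_1,\dots,y_{i-1}$ and $x_n,\dots,x_{i+1}$ leaves $P(x^{i-1}|m)P(y_{i+1}^n|m)$ times the $i$th factor. So $(W,X,Y)\sim Q_{WXY}$. Taking the expected logarithm of the product gives the entropy identity.

\section{Proof of Lemma \ref{lem:far}}\label{app:far}

Let $X,Y$ take the values $\pm1$. For $\mu\ge0$, let $\Gamma_\mu(x,y)$ be the maximum of $-\mu\E[XY]-I(X;Y)$ over pairs with means $x$ and $y$. The maximizer is unique. Its correlation $c=c_\mu(x,y)=\E[XY]$ satisfies the stationarity condition
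\[
(1+c)^2-(x+y)^2=e^{-4\mu}\big[(1-c)^2-(x-y)^2\big],
\]
which also holds when a marginal is degenerate. The function $\Lambda(c)=(1+c)^2-e^{-4\mu}(1-c)^2$ is convex and strictly increasing on $[-1,1]$. The condition above gives
\[
\Lambda(c_\mu(x,y))\le(x+y)^2\le2(x^2+y^2),
\]
with equality throughout when $x=y$.

Let $x_W,y_W$ be the conditional means under $P$, and let $z=1-2p$. The function
\[
\log2-H\Big(\frac{1-x}2\Big)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}
\]
is convex and increasing in $x^2$. So $\E[x_W^2+y_W^2]\le2z^2$. By Jensen's inequality,
\[
\Lambda\big(\E c_\mu(x_W,y_W)\big)\le4z^2=\Lambda(c_\mu(z,z)),
\]
and hence $\E c_\mu(x_W,y_W)\le c_\mu(z,z)$ for all $\mu\ge0$. Since $\Gamma_0=0$ and $\partial_\mu\Gamma_\mu=-c_\mu$, integration gives
\[
\E\,\Gamma_\mu(x_W,y_W)\ge\Gamma_\mu(z,z)\ge-\mu(1-2r)-\sJ(p,r).
\]
Equivalently,
\[
\sup_{\mu\ge0}\ \min_{Q\in\mathcal C(P)}\big\{I_Q(X;Y|W)+2\mu\big(r-Q(X\ne Y)\big)\big\}\le\sJ(p,r).
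\]
The set $\mathcal C(P)$ is compact and convex, and $I_Q(X;Y|W)$ is continuous and convex on it. By the minimax theorem we may exchange the supremum and the minimum, which proves the lemma.

\section{Proofs of Lemmas \ref{lem:Psi} and \ref{lem:curv}}\label{app:curv}

\begin{IEEEproof}[Proof of Lemma \ref{lem:Psi}]
The inequality $\Psi<1$ says that $\chi(\theta):=\ell e^{-\ell/2}-\Phi$ is positive. We have $\chi(0)=0$ and
\[
\chi'(\theta)=\theta e^{-2\ell}\Big[\frac{\sinh\theta}\theta\,e^{\ell/2}\Big(1-\frac\ell2\Big)-1\Big].
\]
We use Lazarevi\'c's inequality $\sinh\theta/\theta>e^{\ell/3}$. It holds because the derivative of $e^{-\ell/3}\sinh\theta$ is $\frac23e^{2\ell/3}+\frac13e^{-4\ell/3}>1$ for $\theta>0$. The concave function $\frac56\ell+\log(1-\frac\ell2)$ vanishes at $\ell=0$ and equals $\frac{10}9-\log3>0$ at $\ell=\frac43$. So $\chi'>0$ and $\chi>0$ for $0<\ell\le\frac43$.

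For $\frac43\le\ell\le\log4$, we have $\ell e^{-\ell/2}\ge\frac23$. The series in Appendix \ref{app:far} gives $\Phi\le\tanh^2\theta\,\log2\le\frac{15}{16}\log2<\frac23$.

For $\log4\le\ell\le\log16$, the unimodal function $\ell e^{-\ell/2}$ is at least its common endpoint value $\log2$, and $\Phi<\log2$.

Finally, for $\ell>2$ both factors of $\Psi=\Phi\cdot(e^{\ell/2}/\ell)$ are strictly increasing, and the second is unbounded.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:curv}]
The function $S$ has positive derivative on $(0,\infty)$, and $v\ge\theta/2$. So $\kappa(r_1)\ge0$ and \eqref{eq:kappa} imply $\Psi\ge1$ at $r_1$. By \eqref{eq:der1}, $\theta$ increases and $v$ decreases with $r$. Lemma \ref{lem:Psi} then shows that $\Psi\ge1$ and that $\Psi$ is increasing throughout $[r_1,r_R]$. Hence the last factor in \eqref{eq:kappa} is nonnegative and has positive derivative there. It remains to show that the other two factors, which are positive, are increasing.

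The logarithmic derivative of $\ell^2/(\theta^2\tanh\theta)$ with respect to $\theta$ is
\[
\frac{2\Phi}{\theta\ell}-\frac1{\sinh\theta\cosh\theta}
\ge\frac2{\theta\sqrt{\cosh\theta}}-\frac1{\theta\cosh\theta}>0,
\]
where we used $\Psi\ge1$ and $\sinh\theta\ge\theta$.

For the factor $rv$, use $\ell/\theta<\tanh\theta$, the identity $r\tanh\theta=\tanh\theta-\tanh v$, and the concavity of $\tanh$ on $[0,\infty)$:
\[
\partial_r(rv)=v-\frac{r\ell\cosh^2v}\theta>v-(\tanh\theta-\tanh v)\cosh^2v\ge v-(\theta-v)\ge0.
\]
This completes the proof.
\end{IEEEproof}

\end{document}
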